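\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Hh}{\widehat{\mathbb{H}}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Relative hyperbolicity of spacelike cocompact groups]{Relative hyperbolicity of spacelike cocompact groups in pseudo-hyperbolic geometry}
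\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a discrete subgroup of $\Or(p,q+1)$ acting cocompactly on a complete spacelike $p$-submanifold of pseudo-hyperbolic space is relatively hyperbolic. Its peripheral structures correspond to the invariant isolated families of closed subsets of the limit sphere which contain all photon segments, and the Bowditch boundary is obtained by collapsing these subsets. The peripheral subgroups can be chosen virtually Abelian exactly when every photon component of the sphere is a point or a crown. For anti-de Sitter spacetimes this amounts to excluding a single configuration of five points. These results extend the hyperbolicity criteria of Barbot and Beyrer--Kassel. The proofs rest on an exact Helly property of spacelike submanifolds, which also shows that all of these groups are coarsely injective.
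\end{abstract}

\section{Introduction}

Let $p \geq 2$ and $q \geq 0$, and let $(\cdot,\cdot)$ be a symmetric bilinear form on $V=\Rb^{p+q+1}$ with $q+1$ positive and $p$ negative directions. (This is the negative of the form that is usually used.) The quadric
$$
\Hh^{p,q}=\{x \in V : (x,x)=1\}
$$
with the metric $-(\cdot,\cdot)$ is a pseudo-Riemannian manifold of signature $(p,q)$ and curvature $-1$, with isometry group $\Or(p,q+1)$. When $q=0$ each of its components is real hyperbolic space, and when $q=1$ it is anti-de Sitter space.

Uniform lattices in $\Or(p,1)$ have a natural generalization to this setting. A discrete subgroup $\Gamma \leq \Or(p,q+1)$ is \emph{spacelike cocompact} if it acts properly and cocompactly on a connected complete spacelike $p$-dimensional submanifold $M \subset \Hh^{p,q}$. The rays of $V$ through points of $M$ accumulate on a topological $(p-1)$-sphere $\Lambda$ of null rays, the \emph{limit sphere}. The holonomy groups of globally hyperbolic anti-de Sitter spacetimes with a compact Cauchy hypersurface are of this kind. By work of Beyrer--Kassel \cite{BK}, spacelike cocompact representations of a group with no infinite nilpotent normal subgroup fill out entire components of its representation variety.

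The word hyperbolic case is well understood. Two points $[x],[y] \in \Lambda$ are \emph{orthogonal} if $(x,y)=0$ and \emph{transverse} otherwise. Distinct orthogonal points are joined in $\Lambda$ by a projective segment, called a \emph{photon segment}. Barbot \cite{Bar15} for $q=1$, and Beyrer--Kassel \cite{BK} in general, showed that $\Gamma$ is word hyperbolic if and only if $\Lambda$ contains no photon segment. In that case $\Gamma$ is an Anosov group and $\Lambda$ is its Gromov boundary, see also \cite{BM,DGK}. Examples which are not lattices were found in \cite{LM,MST}.

Much less is known when photon segments are present. This happens for products of lattices \cite{BK} and also for irreducible groups (see Section~\ref{sec:example}). In this paper we solve the problem of reading off relative hyperbolicity from $\Lambda$, for all $p$ and $q$ and for arbitrary peripheral subgroups.

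The corresponding problem was solved by Hruska--Kleiner \cite{HK} for ${\rm CAT}(0)$ groups with virtually Abelian peripheral subgroups, and by Islam--Zimmer \cite{IZ1,IZ2} and Weisman \cite{Wei} for groups acting cocompactly on a convex subset of a properly convex domain. Those theorems do not cover our situation. We have no curvature bound on $M$, and $\Gamma$ need not act cocompactly on a convex set. For instance, a lattice in the diagonal subgroup of $\Or(2,2)$ is spacelike cocompact, but the convex hull of an orbit is a tetrahedron with non-compact quotient.

To state the main result, fix a Euclidean norm $|\cdot|$ on $V$ and put
$$
\beta([x],[y])=\frac{(x,y)}{|x|\,|y|}.
$$
The following definition is a counterpart of the peripheral families of \cite{IZ2}.

\begin{definition}\label{def:peripheral}
A $\Gamma$-invariant collection $\Xc$ of closed subsets of $\Lambda$ is a \emph{peripheral family} if:
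\begin{enumerate}
\item its members are pairwise disjoint and each contains a transverse pair,
\item every photon segment lies in a member, and
\item for each $\epsilon>0$, only finitely many members contain a pair of points with $\beta \geq \epsilon$.
\end{enumerate}
We write $\Lambda/\Xc$ for the space obtained by collapsing each member to a point.
\end{definition}

Fix $o \in M$. For a subgroup $P \leq \Gamma$, let $X_P$ be the set of points of $\Lambda$ which are orthogonal to some accumulation point of the orbit $P\cdot o$.

\begin{theorem}\label{thm:main}
Suppose that $\Gamma \leq \Or(p,q+1)$ is spacelike cocompact and $\Pc$ is a finite collection of infinite proper subgroups. Then the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is hyperbolic relative to $\Pc$.
\item There is a peripheral family $\Xc$ such that $\Pc$ consists of the stabilizers of a set of representatives of the $\Gamma$-orbits in $\Xc$.
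\end{enumerate}
Moreover, in this case:
\begin{enumerate}[(a)]
\item $\Xc=\Gamma\cdot\{X_P : P \in \Pc\}$.
\item $\Lambda/\Xc$ is equivariantly homeomorphic to the Bowditch boundary $\partial(\Gamma,\Pc)$.
\item Each $P \in \Pc$ acts properly and cocompactly on $\Lambda - X_P$.
\end{enumerate}
\end{theorem}

\begin{remark}
Taking $\Pc$ and $\Xc$ empty gives the hyperbolicity criterion of \cite{Bar15,BK}. Condition (2) does not assume that $\Xc$ has finitely many orbits or that its members have infinite stabilizers. Both properties are consequences.
\end{remark}

\subsection{Virtually Abelian peripheral subgroups}

A \emph{photon component} of $\Lambda$ is a class of the equivalence relation generated by orthogonality. A \emph{frame of rank $j$} is a tuple of vectors $x_{\pm 1},\dots,x_{\pm j}$ representing points of $\Lambda$, with $(x_i,x_{l})=1$ when $l=-i$ and $(x_i,x_l)=0$ otherwise. The points of $\Lambda$ in the span of a frame form the boundary of a $j$-dimensional cross-polytope, which we call a \emph{crown of rank $j$}. (In \cite{BK} this name refers to the set of vertices.) A crown of rank two is a quadrilateral of photon segments.

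In the next theorem no isolation or periodicity is assumed.

\begin{theorem}[see Section~\ref{sec:crowns}]\label{thm:abelian}
Suppose that $\Gamma \leq \Or(p,q+1)$ is spacelike cocompact. Then the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is virtually Abelian, or is hyperbolic relative to a (possibly empty) collection of virtually Abelian subgroups.
\item Every photon component of $\Lambda$ is a point or a crown.
\end{enumerate}
Moreover, in this case the components which are crowns form a peripheral family with finitely many orbits, and the stabilizer of a component of rank $j$ is virtually $\Zb^j$.
\end{theorem}

Since (1) is a property of the abstract group, (2) persists under all the deformations considered in \cite{BK}. In dimension three we get an analogue of Benoist's description of the triangles in a divisible convex domain \cite{Ben}.

\begin{corollary}\label{cor:three}
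Suppose that $p=3$ and that $\Gamma\backslash M$ is an orientable manifold all of whose JSJ pieces are hyperbolic. Then the photon components which are not points are quadrilaterals, and they are in equivariant bijection with the lifts to $M$ of the JSJ tori.
\end{corollary}

\subsection{Anti-de Sitter spacetimes}

When $q=1$, the condition in Theorem~\ref{thm:abelian} can be tested on five points at a time. A \emph{branched crown} consists of a transverse pair in $\Lambda$ and three distinct points of $\Lambda$ orthogonal to both.

\begin{theorem}[see Section~\ref{sec:ads}]\label{thm:ads}
A spacelike cocompact group $\Gamma \leq \Or(p,2)$ satisfies the conditions of Theorem~\ref{thm:abelian} if and only if $\Lambda$ contains no branched crown.
\end{theorem}

In particular, if there is no branched crown, then $\Gamma$ is either word hyperbolic or contains $\Zb^2$. We do not know whether this alternative holds for every spacelike cocompact group.

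\subsection{A Helly property}

The following statement takes the place of convexity in our arguments. For $m,m' \in M$ put $\delta(m,m')=\log (m,m') \geq 0$.

\begin{theorem}[see Section~\ref{sec:helly}]\label{thm:injective}
Suppose that $\Gamma$ is spacelike cocompact. If $m_i \in M$ and $r_i \geq 0$ satisfy $\delta(m_i,m_l) \leq r_i+r_l$ for all $i,l$, then some $m \in M$ satisfies $\delta(m,m_i) \leq r_i$ for all $i$. Moreover, $\Gamma$ acts properly and coboundedly on an injective metric space.
\end{theorem}

Such actions were previously constructed by Haettel \cite{Hae} for uniform lattices in many classical Lie groups.

\subsection{Outline of the paper and proofs}

Sections~\ref{sec:prelim} and~\ref{sec:rh} collect background on spacelike submanifolds and on relatively hyperbolic groups. The remaining sections are organized as follows.
\begin{enumerate}
\item In Section~\ref{sec:helly} we prove the Helly property. It lets us move any finite configuration with bounded Gram matrix into a compact set, and it provides rough geodesics.
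\item In Section~\ref{sec:map} we construct a map from $\Lambda$ to the Bowditch boundary and describe its fibers.
\item In Section~\ref{sec:quotient} we complete the proof of Theorem~\ref{thm:main}. As in \cite{Wei,IZ2}, we show that the action on the collapsed boundary is a geometrically finite convergence action. We check this with Gerasimov's criterion.
\item In Section~\ref{sec:crowns} we prove Theorem~\ref{thm:abelian}, and in Section~\ref{sec:ads} we prove Theorem~\ref{thm:ads} and give an example.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

For the rest of the paper fix a spacelike cocompact group $\Gamma$, a submanifold $M$ as in the definition, a point $o \in M$, and a compact set $K \subset M$ with $\Gamma\cdot K=M$.

\subsection{The limit sphere}

Let $L \subset V$ be the set of limits of sequences $t_nm_n$ with $m_n \in M$ and $t_n \to 0^+$. It is a closed cone of null vectors and $\Lambda$ is its set of rays. For $X \subset \Lambda$ we write $\wt X \subset L$ for the cone over $X$, including $0$. A sequence in $M$ \emph{converges} to a point of $\Lambda$ if the corresponding rays do.

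Fix a $(q+1)$-dimensional subspace $E \subset V$ on which $(\cdot,\cdot)$ is positive definite, and let $\pr: V \to E^\perp$ be the orthogonal projection.

\begin{fact}[{see \cite[Section 3]{BK}}]\label{fact:graph}
The submanifold $M$ is closed in $V$, and:
\begin{enumerate}
\item $\pr$ restricts to a homeomorphism $M \to E^\perp$ and to a bijection $L \to E^\perp$,
\item $(m,m') \geq 1$ for $m,m' \in M$, and $(m,x)>0$ for $m \in M$ and $x \in L-\{0\}$.
\end{enumerate}
\end{fact}

Let $C$ be the closed convex cone generated by $M$. It contains $L$ and no line, and $(x,y) \geq 0$ for all $x,y \in C$. The cone $L$ has the following maximality property.

\begin{observation}\label{obs:max}
If $z \in V$ is null and $(z,y) \geq 0$ for all $y \in L$, then $z \in L$. In particular, $L$ contains every null vector of $C$, and hence every sum of pairwise orthogonal vectors of $L$.
\end{observation}

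\begin{proof}
Choose $y \in L$ with $\pr(y)=\pr(z)$. Then $z-y \in E$ and $(z-y,z-y)=-2(z,y) \leq 0$, so $z=y$.
\end{proof}

We also note that $\Lambda$ contains a transverse pair. Indeed, if $x,y \in L$ and $\pr(x)=-\pr(y) \neq 0$, then $x+y$ is a non-zero vector of $E$, so $(x,y)>0$.

A subset of $\Lambda$ is \emph{saturated} if it is a union of photon components. By Definition~\ref{def:peripheral} parts (1) and (2), the members of a peripheral family are saturated.

\subsection{Distance estimates}

The rays through $M \cup (L-\{0\})$ form a compact set. So by Fact~\ref{fact:graph} and convexity, for each compact $K' \subset M$ there is $c>0$ with
\begin{equation}\label{eq:norm}
c\,|x| \leq (m,x) \leq c^{-1}|x| \quad \text{for all } m \in K',\ x \in C.
\end{equation}
By cocompactness there is then $A \geq 1$ with
\begin{equation}\label{eq:submult}
(x,y) \leq A\,(m,x)(m,y) \quad \text{for all } m \in M,\ x,y \in C.
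\end{equation}
Thus $\delta$ satisfies the triangle inequality up to the additive error $\log A$. By \eqref{eq:norm}, closed $\delta$-balls in $M$ are compact.

\section{Relatively hyperbolic groups}\label{sec:rh}

An action of $\Gamma$ on a compact metrizable space $Q$ is a \emph{convergence action} if every sequence of distinct elements has a subsequence converging to a constant $a \in Q$, locally uniformly on the complement of one point. We call $a$ the \emph{attracting point} of the subsequence. A point $z \in Q$ is \emph{conical} if there are $\gamma_n \in \Gamma$ and $a \neq b$ such that $\gamma_n z \to a$ and $\gamma_n z' \to b$ for all $z' \neq z$. It is \emph{bounded parabolic} if its stabilizer is infinite and acts properly and cocompactly on $Q-\{z\}$. See \cite{Hru} for the equivalent definitions of relative hyperbolicity.

\begin{theorem}[Gerasimov \cite{Ger09}, Yaman \cite{Yam}]\label{thm:gerasimov}
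Suppose that a finitely generated group $\Gamma$ has a convergence action on a perfect compact metrizable space $Q$ which is cocompact on pairs of distinct points. Then every point of $Q$ is conical or bounded parabolic, and there are finitely many orbits of parabolic points. If $\Pc$ consists of the stabilizers of representatives of these orbits, then $\Gamma$ is hyperbolic relative to $\Pc$ with Bowditch boundary $Q$.
\end{theorem}

Conversely, suppose that $\Gamma$ is hyperbolic relative to a collection $\Pc$ of infinite proper subgroups. Our group acts cocompactly on $M \cong \Rb^p$, so it is one-ended and $\partial(\Gamma,\Pc)$ is perfect. The union $\Gamma \cup \partial(\Gamma,\Pc)$ is a metrizable compactification of $\Gamma$. In it, sequences converge to their attracting points, and sequences at bounded distance have the same limit. Each parabolic point is the unique accumulation point of exactly one coset $\gamma P$ with $P \in \Pc$, which we call \emph{its coset}.

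\begin{theorem}\label{thm:rhfacts}
For each $c \geq 1$ there is $R>0$ such that the following hold for $c$-quasi-geodesics in $\Gamma$.
\begin{enumerate}
\item \emph{(\cite{Ger12}, \cite[Section 2]{GP})} If a sequence of them eventually avoids every finite set, then their diameters in $\Gamma \cup \partial(\Gamma,\Pc)$ tend to zero.
\item \emph{(\cite[Section 3]{GP})} If both ends of a bi-infinite one converge to the same point $z$, then $z$ is parabolic and the quasi-geodesic stays within distance $R$ of the coset of $z$.
\item \emph{(\cite[Lemma 4.15]{DS})} One with endpoints in $P \in \Pc$ stays within distance $R$ of $P$.
\end{enumerate}
\end{theorem}

\section{A Helly property for spacelike submanifolds}\label{sec:helly}

Call a finite set $B \subset V$ \emph{admissible} if $(x,y) \leq 1$ for all $x,y \in B$, including $x=y$. For $D>0$ let
$$
N_D(B)=\{m \in M : (m,x) \leq D \text{ for all } x \in B\}.
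$$

\begin{theorem}\label{thm:helly}
If $B$ is admissible, then $N_1(B) \neq \emptyset$.
\end{theorem}

The proof is a fixed point argument of the kind used by Debrunner--Flor \cite{DF} to extend monotone sets.

\begin{proof}
Suppose not. Then for every $m \in M$ the weights $\max\{0,(m,x)-1\}$, $x \in B$, are not all zero. Let $f(m)$ be the corresponding convex combination of $B$. The map $f$ is continuous and bounded, and
$$
(m,f(m))>1 \geq (f(m),f(m)).
$$
Let $\sigma: E^\perp \to M$ be the inverse of $\pr|_M$. The map
$$
u \mapsto \frac{\pr f(\sigma u)}{(\sigma u,f(\sigma u))}
$$
from $E^\perp$ to itself is continuous with bounded image, so it has a fixed point $u$. Put $m=\sigma u$, $x=f(m)$ and $w=x-(m,x)m$. Then $\pr(w)=0$, so $w \in E$ and $(w,w) \geq 0$. But $(w,w)=(x,x)-(m,x)^2<0$, a contradiction.
\end{proof}

Scaling and \eqref{eq:norm} give the following.

\begin{corollary}\label{cor:recenter}
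Suppose that $B_n \subset C$ are finite sets and $(x,y) \leq D^2$ for all $n$ and all $x,y \in B_n$. Then there are points $m_n \in N_D(B_n)$. If $\gamma_n \in \Gamma$ and $\{\gamma_nm_n\}$ is bounded, then $\bigcup_n \gamma_nB_n$ is bounded.
\end{corollary}

\begin{proposition}\label{prop:paths}
Suppose that $B^+,B^- \subset C$ are finite, $I \subset \Zb$ is an interval, and $B_t=e^tB^+ \cup e^{-t}B^-$ is admissible for each $t \in I$. Then there are points $m_t \in N_1(B_t)$ such that
$$
\delta(m_s,m_t) \leq |s-t| \quad \text{for all } s,t \in I.
$$
One of these points may be prescribed.
\end{proposition}

\begin{proof}
Choose the points one at a time. Suppose that $m_s$ has been chosen for $s$ in a finite set $S$, and $t \notin S$. For $s,s' \in S$ and $b \in B^\pm$ we have
$$
(m_s,m_{s'}) \leq e^{|t-s|+|t-s'|} \quad \text{and} \quad (m_s,e^{\pm t}b) \leq e^{\pm(t-s)} \leq e^{|t-s|}.
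$$
So $B_t \cup \{e^{-|t-s|}m_s : s \in S\}$ is admissible, and Theorem~\ref{thm:helly} provides $m_t$.
\end{proof}

We will use two special cases repeatedly.

\medskip
\noindent\emph{Segments.} Given $m,m' \in M$, let $k=\lfloor \delta(m,m')\rfloor+1$, $B^-=\{m\}$, $B^+=\{e^{-k}m'\}$ and $I=[0,k]$. We may take $m_0=m$ and $m_k=m'$. By \eqref{eq:submult},
$$
\delta(m_s,m_t) \geq |s-t|-1-2\log A.
$$

\noindent\emph{Lines.} Given $x,y \in L$ with $(x,y)=1$, let $B^+=\{x\}$, $B^-=\{y\}$ and $I=\Zb$. For $s<t$, two applications of \eqref{eq:submult} give
$$
1 \leq A(m_s,x)e^s \leq A^2(m_s,m_t)e^{s-t}.
$$
So $\delta(m_s,m_t) \geq |s-t|-2\log A$. Since $(m_t,x) \leq e^{-t}$, every accumulation point of $m_t$ as $t \to +\infty$ is orthogonal to $[x]$. The same holds for $[y]$ as $t \to -\infty$.

\medskip
For each $m \in M$ choose $g(m) \in \Gamma$ with $m \in g(m)K$. By \eqref{eq:submult} and the existence of segments, $g$ is a quasi-isometry from $(M,\delta)$ to $\Gamma$ with a word metric. It takes segments and lines to uniform quasi-geodesics.

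\begin{proof}[Proof of Theorem~\ref{thm:injective}]
For a finite family apply Theorem~\ref{thm:helly} to $\{e^{-r_i}m_i\}$. The general case follows because $\delta$-balls are compact. Setting $d(m,m')=\delta(m,m')+\log(2A)$ for $m \neq m'$ defines an invariant metric on $M$, for which the action is proper and cobounded. If $d(m_i,m_l) \leq r_i+r_l$ for all $i,l$, then the $d$-balls of radii $r_i+\log(2A)$ about the $m_i$ have a common point. Thus $(M,d)$ is coarsely injective, and so it is coarsely dense in its injective hull \cite[Proposition 1.1]{HHP}. The action extends to the hull.
\end{proof}

\section{The map to the Bowditch boundary}\label{sec:map}

\begin{theorem}\label{thm:map}
Suppose that $\Gamma$ is hyperbolic relative to a collection $\Pc$ of infinite proper subgroups. Then there is a continuous equivariant surjection $\pi:\Lambda \to \partial(\Gamma,\Pc)$ with the following properties.
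\begin{enumerate}
\item If $m_n \to \xi \in \Lambda$, then $g(m_n) \to \pi(\xi)$. Orthogonal points have the same image.
\item For each $D \geq 1$ there is $R>0$ such that: if $x,y \in L$, $(x,y)=1$ and $\pi[x]=\pi[y]=z$, then $z$ is parabolic and $g(N_D(\{x,y\}))$ lies within distance $R$ of the coset of $z$.
\item The fiber over a conical point is a single point.
\item The fibers over the parabolic points form a peripheral family, and the fiber over the fixed point of $P \in \Pc$ is $X_P$.
\end{enumerate}
\end{theorem}

For the rest of the section fix $\Pc$ as in the theorem.

\begin{lemma}[Part (1)]
There is a continuous equivariant surjection $\pi$ satisfying (1).
\end{lemma}

\begin{proof}
Suppose that $m_n \to \xi$ and $m_n' \to \xi'$, where $\xi,\xi' \in \Lambda$ are orthogonal (possibly equal). Join $m_n$ to $m_n'$ by a segment. We claim that these segments eventually avoid every compact set. Otherwise, along a subsequence they contain points $m_n''$ of a fixed compact set. Then by \eqref{eq:norm} there is $c>0$ with
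$$
(m_n,m_n') \geq e^{-1}(m_n,m_n'')(m_n'',m_n') \geq c\,|m_n|\,|m_n'|,
$$
which contradicts $\beta(\xi,\xi')=0$.

By Theorem~\ref{thm:rhfacts} part (1), the distance between $g(m_n)$ and $g(m_n')$ in the compactification tends to zero. Taking $\xi=\xi'$ shows that $g(m_n)$ converges to a point $\pi(\xi)$ depending only on $\xi$. The general case shows that orthogonal points have the same image. Continuity follows by a diagonal argument. The map is equivariant since $g(\gamma m)$ is at bounded distance from $\gamma g(m)$. It is surjective since $\Gamma$ is dense in the compactification.
\end{proof}

\begin{proof}[Proof of part (2)]
Fix $m \in N_D(\{x,y\})$. The set $\{x,y,m/D\}$ is admissible, so there is $m_0 \in N_1(\{x,y\})$ with $\delta(m,m_0) \leq \log D$. Extend $m_0$ to a line $(m_t)$ for $x,y$. By part (1), both ends of the quasi-geodesic $(g(m_t))$ converge to $z$. Now apply Theorem~\ref{thm:rhfacts} part (2). The set $N_D(\{x,y\})$ is non-empty by Theorem~\ref{thm:helly}, so this also shows that $z$ is parabolic.
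\end{proof}

\begin{proof}[Proof of part (3)]
Let $z$ be conical and $Z=\pi^{-1}(z)$. By part (2) the points of $Z$ are pairwise orthogonal. So by Observation~\ref{obs:max} and part (1), $\wt Z$ is a closed convex cone, and it contains no line.

Choose $\gamma_n$, $a$ and $b$ as in the definition of a conical point. The preimages of disjoint closed neighborhoods of $a$ and $b$ are compact, and no point of one is orthogonal to a point of the other. Hence there is $c>0$ such that for each $x \in \wt Z$ and $y \in L-\wt Z$,
$$
c\,|\gamma_nx|\,|\gamma_ny| \leq (x,y) \leq c^{-1}|\gamma_nx|\,|\gamma_ny|
$$
for all sufficiently large $n$. Fix $y_0 \in L-\wt Z$ and non-zero $x,x' \in \wt Z$. For $y \in L-\wt Z$ we get
$$
(x,y)(x',y_0) \geq c^4(x',y)(x,y_0).
$$
So there is $\kappa>0$ with $(x-\kappa x',y) \geq 0$ for all $y \in L - \wt Z$. This inequality also holds for $y \in \wt Z$. The vector $x-\kappa x'$ is null, so it lies in $L$ by Observation~\ref{obs:max}. It is orthogonal to $x$, so it lies in $\wt Z$. Choosing $x$ on an extreme ray of $\wt Z$, we conclude that $[x']=[x]$.
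\end{proof}

\begin{proof}[Proof of part (4)]
The parabolic fibers are closed and pairwise disjoint, and they are permuted by $\Gamma$. They contain all photon segments by parts (1) and (3). If a fiber contains a pair with $\beta \geq \epsilon$, we can represent this pair by vectors with $(x,y)=1$ and $|x|=|y| \leq \epsilon^{-1/2}$. Then $o \in N_D(\{x,y\})$ for some $D=D(\epsilon)$. By part (2) the corresponding coset meets a fixed finite set, so there are only finitely many such fibers.

Let $X$ be the fiber over the fixed point of $P \in \Pc$. It contains all accumulation points of $P \cdot o$. Take $p_n \to \infty$ in $P$ and join $o$ to $p_no$ by a segment. By Theorem~\ref{thm:rhfacts} part (3), some $q_n \in P$ moves the middle point of this segment into a fixed compact set. Then $q_no$ and $q_np_no$ leave every compact set, and as in the proof of part (1),
$$
(q_no,q_np_no) \geq c\,|q_no|\,|q_np_no|.
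$$
A subsequence therefore converges to a transverse pair in $X$. So the parabolic fibers form a peripheral family.

Finally, $X_P \subset X$ by part (1). Conversely let $[x] \in X$. If $[x]$ is orthogonal to all of $X$, then $[x] \in X_P$. Otherwise there is $y \in \wt X$ with $(x,y)=1$. By part (2), a line for $x,y$ stays at bounded distance from $P\cdot o$. So by \eqref{eq:submult} there are $p_t \in P$ with $(p_to,x) \to 0$, and again $[x] \in X_P$.
\end{proof}

\section{Boundary quotients and the proof of Theorem~\ref{thm:main}}\label{sec:quotient}

We first show that a ray which always stays close to an isolated family ends in one of its members. Fix a metric on $\Lambda$.

\begin{lemma}\label{lem:tracking}
Suppose that $\Xc$ is an invariant collection of pairwise disjoint, closed, saturated subsets of $\Lambda$, and $\Xc_0 \subset \Xc$ is finite. Then there is $\eta>0$ with the following property. Let $x,y \in L$ with $(x,y)=1$. For integers $t \geq t_0$, let $m_t \in M$, $\gamma_t \in \Gamma$ and $X_t \in \Xc_0$ satisfy
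\begin{enumerate}
\item $m_t \in N_1(\{e^tx,e^{-t}y\})$, $\delta(m_t,m_{t+1}) \leq 1$ and $\gamma_tm_t \in K$,
\item $\gamma_t[x]$ is at distance less than $\eta$ from $X_t$.
\end{enumerate}
Then $\gamma_t^{-1}X_t$ does not depend on $t$ and contains $[x]$.
\end{lemma}

\begin{proof}
The elements $\gamma_{t+1}\gamma_t^{-1}$ lie in a finite set $S$ which depends only on $K$. Choose $\eta$ so small that whenever $s \in S$ and $X',X'' \in \Xc_0$ satisfy $sX' \neq X''$, the $s$-image of the $\eta$-neighborhood of $X'$ misses the $\eta$-neighborhood of $X''$. Then $X=\gamma_t^{-1}X_t$ does not depend on $t$.

By \eqref{eq:norm}, the vectors $x_t=e^t\gamma_tx$ and $y_t=e^{-t}\gamma_ty$ lie in a bounded set which depends only on $K$, and $(x_t,y_t)=1$. So after decreasing $\eta$, there are $c>0$ and $u_t \in \wt X$ with $|\gamma_tu_t|=1$ and
$$
(\gamma_tu_t,y_t) \geq c, \qquad (\gamma_tu_t,x_t) \leq c^{-1}.
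$$
Thus $(u_t,y) \geq ce^t$ and $(u_t,x) \leq c^{-1}e^{-t}$. In particular $|u_t| \to \infty$, and every accumulation point of $[u_t]$ is a point of $X$ orthogonal to $[x]$. Since $X$ is saturated, $[x] \in X$.
\end{proof}

\begin{proposition}\label{prop:quotient}
Suppose that $\Xc$ is a peripheral family and $\Lambda \notin \Xc$. Then:
\begin{enumerate}
\item $\Lambda/\Xc$ is a perfect compact metrizable space.
\item $\Gamma$ acts on $\Lambda/\Xc$ as a convergence group. If $\gamma_no \to \xi$, then $(\gamma_n)$ has the class of $\xi$ as attracting point.
\item The action is cocompact on pairs of distinct points.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\sim$ for the equivalence relation defining $\Lambda/\Xc$. Orthogonal points are equivalent.

(1): Suppose that $\xi_n \sim \xi_n'$ converge to $\xi,\xi'$. If $\xi,\xi'$ are orthogonal, then they are equivalent. Otherwise, by Definition~\ref{def:peripheral} part (3), a subsequence of the pairs lies in a single member, which then contains $\xi,\xi'$. So the relation is closed and the quotient is compact and metrizable. It is connected and has more than one point, so it is perfect.

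(2): Let $(\gamma_n)$ be a sequence of distinct elements. Pass to a subsequence so that $\gamma_no \to \xi^+$ and $\gamma_n^{-1}o \to \xi^-$. Let $J \subset \Lambda$ be a compact set which misses the class of $\xi^-$. There is $c>0$ such that for large $n$ and all unit vectors $z \in \wt J$,
$$
(o,\gamma_nz)=(\gamma_n^{-1}o,z) \geq c\,|\gamma_n^{-1}o|.
$$
So $|\gamma_nz| \to \infty$ uniformly, while $(\gamma_no,\gamma_nz)=(o,z)$ stays bounded. Hence the sets $\gamma_nJ$ accumulate only at points orthogonal to $\xi^+$, and these lie in the class of $\xi^+$.

(3): Let $\Kc$ be the set of pairs $([x],[y])$ where $x,y \in L$, $(x,y)=1$ and $N_1(\{x,y\})$ meets $K$. This is a compact set of transverse pairs. So the collection $\Xc_0$ of members containing a pair from $\Kc$ is finite. Let $\eta$ be given by Lemma~\ref{lem:tracking}. Remove from $\Kc$ every pair whose two points are both at distance less than $\eta$ from a common member of $\Xc_0$. What remains is a compact set $\Kc'$ of inequivalent pairs.

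It suffices to show that every inequivalent pair $([x],[y])$ has a translate in $\Kc'$. Such a pair is transverse, so we may assume $(x,y)=1$. Take a line $(m_t)$ for $x,y$ and elements $\gamma_t$ with $\gamma_tm_t \in K$. Then $\gamma_t([x],[y]) \in \Kc$ for all $t \in \Zb$. If none of these pairs lies in $\Kc'$, then for each $t$ both points are at distance less than $\eta$ from some $X_t \in \Xc_0$. Apply Lemma~\ref{lem:tracking} to $x$ for $t \geq 0$, and to $y$ with the line reversed. It shows that $[x]$ and $[y]$ both lie in $\gamma_0^{-1}X_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) $\Rightarrow$ (2): This is Theorem~\ref{thm:map} part (4).

(2) $\Rightarrow$ (1): The stabilizers are proper subgroups, so $\Lambda \notin \Xc$. By Proposition~\ref{prop:quotient} and Theorem~\ref{thm:gerasimov}, $\Gamma$ is relatively hyperbolic with Bowditch boundary $\Lambda/\Xc$. Let $\pi$ be the map given by Theorem~\ref{thm:map} for this structure. If $m_n \to \xi$, then $(m_n,g(m_n)o)$ is bounded, so $g(m_n)o$ accumulates only at points orthogonal to $\xi$. By Proposition~\ref{prop:quotient} part (2), $\pi$ is therefore the quotient map. By Theorem~\ref{thm:map} parts (3) and (4), the parabolic points are exactly the points whose fiber is not a singleton, that is, the members of $\Xc$. Hence $\Gamma$ is hyperbolic relative to $\Pc$.

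The ``moreover'' part: The last paragraph and Theorem~\ref{thm:map} part (4) give (a) and (b). If $z$ is the fixed point of $P \in \Pc$, then $\pi$ restricts to a proper equivariant surjection $\Lambda-X_P \to \partial(\Gamma,\Pc)-\{z\}$. Since $z$ is bounded parabolic, this gives (c).
\end{proof}

\section{Crowns and virtually Abelian peripheral subgroups}\label{sec:crowns}

Let $x=(x_i)$ be a frame of rank $j$ with crown $\Sigma$. If $z=\sum_i a_ix_i$ lies in $L$, then $a_i=(z,x_{-i}) \geq 0$ and $a_ia_{-i}=0$ for all $i$. Conversely such vectors lie in $L$ by Observation~\ref{obs:max}. So $\Sigma$ is the boundary of a cross-polytope with vertices $[x_i]$. It determines the frame up to relabeling and \emph{rescaling}, that is, replacing $x_i$ by $e^{t_i}x_i$ where $t_{-i}=-t_i$.

If $j \geq 2$, then any two points of $\Sigma$ are joined by a chain of at most four steps in which consecutive points are orthogonal. Since $\Lambda$ is compact, being joined by such a chain is a closed condition on pairs.

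For $z \in L$ define
$$
Q_\Sigma(z)=\max_i\, (z,x_i)(z,x_{-i}).
$$
This function vanishes on $\wt\Sigma$. If it vanishes at $z$, then $z$ is orthogonal to a vertex.

\subsection{Isolation and periodicity}

The next proof follows two nearby sets until they separate by a definite amount, as in \cite{HK} and \cite[Section 10]{IZ2}. We combine this with an induction on rank.

\begin{proposition}\label{prop:isolation}
Let $\Xc$ be the collection of photon components which are crowns. Suppose that every crown of rank at least two is contained in a member of $\Xc$. Then no transverse pair in a member $X$ is a limit of pairs, each of which lies in some member other than $X$.
\end{proposition}

\begin{proof}
Suppose not, and let $X$ have maximal rank among the members for which the conclusion fails. Let $(x_i)$ be a frame of $X$. There are members $X_n \neq X$ and vectors $y_n,z_n \in \wt X_n$ with $(y_n,z_n)=1$ which converge to vectors in $\wt X$. Since $X$ is saturated, $Q_X(y_n)>0$. Also $Q_X(y_n) \to 0$ and $Q_X(z_n) \to 0$. Put
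$$
y_n'=Q_X(y_n)^{-1/2}\,y_n, \qquad z_n'=Q_X(y_n)^{1/2}\,z_n.
$$
Then $Q_X(y_n')=1$, $Q_X(z_n') \to 0$ and $(y_n',z_n')=1$. The products $(y_n',x_i)(z_n',x_{-i})=(y_n,x_i)(z_n,x_{-i})$ are bounded. Hence
$$
\max\{(y_n',x_i),(z_n',x_i)\}\cdot \max\{(y_n',x_{-i}),(z_n',x_{-i})\}
$$
is bounded for each $i$. So there are rescalings $x^n$ of the frame for which the sets $x^n \cup \{y_n',z_n'\}$ have bounded Gram matrices.

By Corollary~\ref{cor:recenter}, after passing to a subsequence there are $\gamma_n \in \Gamma$ such that $\gamma_nx^n$ converges to a frame, $\gamma_ny_n' \to y$ and $\gamma_nz_n' \to z$. Let $\Sigma$ be the crown of the limit frame. Then $(y,z)=1$, $Q_\Sigma(y)=1$ and $Q_\Sigma(z)=0$.

Let $Y \in \Xc$ contain $\Sigma$. The vector $z$ is orthogonal to a vertex of $\Sigma$, so $[z] \in Y$. The points $[y]$ and $[z]$ are joined by a chain of at most four steps, so $[y] \in Y$. But $[y] \notin \Sigma$. Thus $Y$ has larger rank than $X$. The members $\gamma_nX$ are therefore different from $Y$, and they contain pairs converging to a transverse pair in $Y$. This contradicts the choice of $X$.
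\end{proof}

\begin{lemma}\label{lem:stabilizer}
If a member $X$ of a peripheral family is a crown of rank $j$, then its stabilizer $P$ is virtually $\Zb^j$.
\end{lemma}

\begin{proof}
The set of frames of $X$ is a finite union of copies of $\Rb^j$, on which $P$ acts through a finite extension of the group of rescalings. It suffices to show that this action is proper and cocompact.

Let $x$ be a frame of $X$. Each set $N_D(x)$ is compact. Otherwise it accumulates at a point orthogonal to all the $x_i$. That point would lie in $X$ by saturation, which is impossible. Now fix $m \in N_1(x)$. If the frames $\gamma x$ range over a compact set of frames of $X$, then the points $\gamma m$ lie in a fixed $N_D(x)$. So the action is proper.

By Corollary~\ref{cor:recenter}, every frame of $X$ has a $\Gamma$-translate in a fixed bounded set. By Definition~\ref{def:peripheral} part (3), only finitely many translates of $X$ have a frame in this set. So the action is cocompact.
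\end{proof}

\subsection{Limit sets of Abelian peripheral subgroups}

\begin{proposition}\label{prop:iscrown}
Suppose that either $P$ is a virtually Abelian peripheral subgroup of $\Gamma$ and $X=X_P$, or $P=\Gamma$ is virtually Abelian and $X=\Lambda$. Then $X$ is a crown.
\end{proposition}

For the rest of the subsection fix such $P$ and $X$. Replacing $P$ by a finite index subgroup, we may assume that it is Abelian. The set $X$ is closed, saturated and $P$-invariant, and it contains a transverse pair. By Theorem~\ref{thm:map} part (2), or by cocompactness in the second case:
\begin{equation}\label{eq:near}
\begin{gathered}
\text{if $y,z \in \wt X$ and $(y,z)=1$, then $N_D(\{y,z\})$ lies within a}\\
\text{$\delta$-distance of $P\cdot o$ which depends only on $D$.}
\end{gathered}
\end{equation}
Let $\Sigma \subset X$ be a crown of maximal rank $j \geq 1$, with frame $x=(x_i)$. We will show that $X=\Sigma$.

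\begin{lemma}\label{lem:nobigger}
Consider tuples of vectors in $C$ which contain two vectors of $\wt X$ with product $1$. Their Gram matrices do not accumulate on the Gram matrix of a frame of rank $j+1$.
\end{lemma}

\begin{proof}
Suppose that they do. By Corollary~\ref{cor:recenter} and \eqref{eq:near}, we can translate the tuples by elements of $P$ and pass to a limit. By Observation~\ref{obs:max} the limit is a frame of rank $j+1 \geq 2$. It has a vertex in $X$, so by saturation its crown lies in $X$. This contradicts the choice of $j$.
\end{proof}

\begin{lemma}\label{lem:bounded}
For each $D$, the sets $N_D(x')$ have uniformly bounded $\delta$-diameter as $x'$ ranges over the frames of rank $j$ in $\wt X$. In particular, no non-zero $z \in L$ is orthogonal to all the $x_i$.
\end{lemma}

\begin{proof}
Suppose that $m_n,m_n' \in N_D(x^n)$ and $(m_n,m_n')=e^{2r_n} \to \infty$. Adding $e^{-r_n}m_n$ and $e^{-r_n}m_n'$ to the frame $x^n$ gives tuples which contradict Lemma~\ref{lem:nobigger}.

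If $z$ is orthogonal to all the $x_i$, then $x \cup \{tz\}$ is admissible for every $t>0$. So $(\cdot,z)$ takes arbitrarily small values on the compact set $N_1(x)$, which forces $z=0$.
\end{proof}

\begin{lemma}\label{lem:coarselydense}
The products $(m,x_i)(m,x_{-i})$ are bounded for $m \in P\cdot o$.
\end{lemma}

\begin{proof}
Fix $a \in P$. We first claim that
\begin{equation}\label{eq:diagonal}
(ax_i,x_l)=0 \quad \text{unless } l=-i.
\end{equation}
Let $x'=(e^{t_i}x_i)$ be a rescaling of $x$ and let $m \in N_1(x')$. By \eqref{eq:near}, $m$ is at uniformly bounded distance from $P\cdot o$. Since $P$ is Abelian, $(m,am)$ is bounded independently of the rescaling. By \eqref{eq:submult},
$$
e^{t_i+t_l}(ax_i,x_l) \leq A\,(am,ax_i')(am,x_l') \leq A^2(m,am).
$$
If $l \neq -i$, then $t_i+t_l$ can be made arbitrarily large. This proves \eqref{eq:diagonal}.

Next we claim that $\kappa_i(a)=(ax_i,x_{-i})(x_i,ax_{-i})$ is bounded for $a \in P$. When $\kappa_i(a)>0$, there are positive multiples $u,v,u',v'$ of $x_i,x_{-i},ax_i,ax_{-i}$ with
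$$
(u',v)=(u,v')=1, \qquad (u,v)=(u',v')=\kappa_i(a)^{-1/2}.
$$
By \eqref{eq:diagonal}, $(u,u')=(v,v')=0$ and these four vectors are orthogonal to $x_l$ for $l \neq \pm i$. If $\kappa_i$ were unbounded, then these vectors together with the $x_l$, $l \neq \pm i$, would contradict Lemma~\ref{lem:nobigger}.

By the two claims, for each $a \in P$ there is a rescaling $x'$ of $x$ such that the Gram matrix of $ax \cup x'$ is bounded independently of $a$. So for some $D$ independent of $a$ there is a point $m' \in N_D(ax) \cap N_D(x')$. Increasing $D$, we also have $ao \in N_D(ax)$. By Lemma~\ref{lem:bounded}, $\delta(ao,m')$ is bounded. Hence the numbers $(ao,x_i')$ are bounded, and so are the products
\begin{equation*}
(ao,x_i)(ao,x_{-i})=(ao,x_i')(ao,x_{-i}'). \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iscrown}]
Let $w(z)=\sum_i (z,x_{-i})x_i$ be the orthogonal projection onto the span of $x$. We claim that there is $b>1$ with
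\begin{equation}\label{eq:dominate}
(w(z),y) \leq b\,(z,y) \quad \text{for all } z \in \wt X,\ y \in L.
\end{equation}
Fix a non-zero $z \in \wt X$, a vector $y \in L$ and a number $s>(z,y)$. By Lemma~\ref{lem:bounded}, some positive multiple $z'$ of one of the $x_i$ has $(z,z')=1$. For large $t$ the set $\{tz,\ z'/t,\ y/(ts)\}$ is admissible. So Theorem~\ref{thm:helly} gives a point $m \in N_1(\{tz,z'/t\})$ with $(m,z)(m,y) \leq s$. By \eqref{eq:near}, Lemma~\ref{lem:coarselydense} and \eqref{eq:submult}, we have $(m,x_i)(m,x_{-i}) \leq D$ for a constant $D$ independent of $z$, $y$ and $s$. Then
$$
(z,x_{-i})(y,x_i) \leq A^2(m,z)(m,y)(m,x_i)(m,x_{-i}) \leq A^2Ds.
$$
Summing over $i$ and letting $s$ decrease to $(z,y)$ proves \eqref{eq:dominate}.

Now let $z \in \wt X$. Taking $y=z$ in \eqref{eq:dominate} gives $(w(z),w(z))=(w(z),z)=0$. So $z-w(z)/b$ is null and orthogonal to $z$. By \eqref{eq:dominate} and Observation~\ref{obs:max} it lies in $L$, and by saturation it lies in $\wt X$. Iterating,
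$$
z-w(z)+(1-1/b)^nw(z) \in \wt X \quad \text{for all } n \geq 1.
$$
Hence $z-w(z) \in \wt X$. This vector is orthogonal to all the $x_i$, so it is zero by Lemma~\ref{lem:bounded}. Thus $X=\Sigma$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:abelian} and Corollary~\ref{cor:three}}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
(1) $\Rightarrow$ (2): By Theorem~\ref{thm:main} and Proposition~\ref{prop:iscrown}, every photon segment lies in a saturated crown. Such a crown has rank at least two, so it is a single photon component.

(2) $\Rightarrow$ (1): Let $\Xc$ be the collection of components which are crowns. It satisfies parts (1) and (2) of Definition~\ref{def:peripheral}. Suppose that infinitely many members contain pairs with $\beta \geq \epsilon$. A subsequence of these pairs converges to a transverse pair joined by a chain of at most four steps. This pair lies in a member of $\Xc$, which contradicts Proposition~\ref{prop:isolation}. So $\Xc$ is a peripheral family, and by Lemma~\ref{lem:stabilizer} the stabilizer of a member of rank $j$ is virtually $\Zb^j$.

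If $\Xc=\{\Lambda\}$, then $\Gamma$ is virtually Abelian. Otherwise the proof of (2) $\Rightarrow$ (1) in Theorem~\ref{thm:main} shows that $\Xc$ has finitely many orbits and that $\Gamma$ is hyperbolic relative to the stabilizers. This also proves the ``moreover'' part.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
By \cite{Dah}, $\Gamma$ is hyperbolic relative to the fundamental groups of the JSJ tori. By Proposition~\ref{prop:iscrown} the members of the corresponding peripheral family are crowns, and by Lemma~\ref{lem:stabilizer} they have rank two. They contain all photon segments, and they correspond to the peripheral cosets.
\end{proof}

\section{The anti-de Sitter case}\label{sec:ads}

In this section $q=1$. Totally null subspaces of $V$ then have dimension at most two, so crowns have rank at most two.

\subsection{Proof of Theorem~\ref{thm:ads}}

Suppose first that every photon component is a point or a crown. A branched crown would lie in a single crown of rank two. In the span of that crown, the orthogonal complement of a transverse pair is a plane of signature $(1,1)$, which contains at most two points of $\Lambda$. So there is no branched crown.

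For the converse, assume for the rest of the subsection that $\Lambda$ contains no branched crown.

\begin{lemma}\label{lem:adssaturated}
Every crown of rank two is a photon component.
\end{lemma}

\begin{proof}
Let $\Sigma$ have frame $(x_i)$ and let $[z] \in \Lambda$ be orthogonal to a point of $\Sigma$. Then $z$ is orthogonal to a vertex, say $(z,x_1)=0$. We must show that $[z] \in \Sigma$.

The tuples $(nx_1,\ x_{-1}/n,\ x_2,\ x_{-2},\ z)$ have bounded Gram matrices. By Corollary~\ref{cor:recenter}, suitable translates subconverge to a frame $(x_i')$ and a vector $z' \in L$ with
$$
(z',x_{\pm1}')=0, \qquad (z',x'_{\pm2})=(z,x_{\pm2}).
$$
If $(z,x_2)$ and $(z,x_{-2})$ were both positive, these five vectors would form a branched crown. So we may assume that $(z,x_2)=0$. Then $x_1,x_2,z$ span a totally null subspace. Hence $z$ lies in the span of $x_1,x_2$, and $[z] \in \Sigma$.
\end{proof}

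Let $\Xc$ be the collection of crowns of rank two. By Lemma~\ref{lem:adssaturated}, Proposition~\ref{prop:isolation} applies to it. The next lemma completes the proof of Theorem~\ref{thm:ads}. That translates of a photon segment accumulate on a crown is already used in \cite{Bar15,BK}. Here we need the segment itself to lie in one.

\begin{lemma}
Every photon segment lies in a member of $\Xc$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the compact set of quadruples $B \in L^4$ such that $N_1(B)$ meets $K$. A limit of frames is a frame. So by Proposition~\ref{prop:isolation}, the collection $\Xc_0$ of members with a frame in $\Omega$ is finite. Let $\eta$ be given by Lemma~\ref{lem:tracking}. By compactness there is $\epsilon \in (0,1)$ such that: if the Gram matrix of a quadruple in $\Omega$ is entrywise within $\epsilon$ of that of a frame, then the ray of its first vector is at distance less than $\eta$ from a member of $\Xc_0$.

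A photon segment spans a null plane $U$. Let $x_1,x_2$ generate the extreme rays of the convex cone $L \cap U$. The null vector $x_2-\epsilon x_1$ is not in $L$. So by Observation~\ref{obs:max} there is $y_1 \in L$ with $(x_1,y_1)=1$ and $(x_2,y_1)<\epsilon$. Likewise there is $y_2 \in L$ with $(x_2,y_2)=1$ and $(x_1,y_2)<\epsilon$.

Choose $t_0$ with $e^{-2t_0}(y_1,y_2)<\epsilon$. For $t \geq t_0$ the quadruple
$$
B_t=(e^tx_1,\ e^{-t}y_1,\ e^tx_2,\ e^{-t}y_2)
$$
is admissible, and its Gram matrix is within $\epsilon$ of that of a frame. Let $m_t \in N_1(B_t)$ be given by Proposition~\ref{prop:paths}, and choose $\gamma_t$ with $\gamma_tm_t \in K$. Then $\gamma_tB_t \in \Omega$, so Lemma~\ref{lem:tracking} applies to $x_1,y_1$. Thus $[x_1]$ lies in a member of $\Xc$. By saturation, so does the whole segment.
\end{proof}

\subsection{An example}\label{sec:example}

We end with an irreducible, non-hyperbolic group to which the theorems apply. It is not used in any proof. The use of reflection groups follows Lee--Marquis \cite{LM}.

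Take $p=3$ and write $\langle\cdot,\cdot\rangle=-(\cdot,\cdot)$. Choose a basis $n_1,\dots,n_4,e$ of $V$ consisting of unit spacelike vectors, with $\langle n_1,n_3\rangle=\langle n_2,n_4\rangle=-2$ and all other pairs orthogonal. Put
$$
v=\tfrac12(n_1+\dots+n_4), \qquad n_\pm=v\pm\sqrt2\,e.
$$
Then $(v,v)=1$, the $n_\pm$ are unit spacelike vectors, $\langle n_\pm,n_i\rangle=-1/2$ and $\langle n_+,n_-\rangle=-3$. The vector $v$ has negative $\langle\cdot,\cdot\rangle$-product with all six vectors $n_1,\dots,n_4,n_\pm$. By \cite{Vin}, the reflections in these vectors generate a discrete Coxeter group $W \leq \Or(3,2)$, which acts irreducibly. Its nerve is the boundary of an octahedron, so its virtual cohomological dimension is three.

For $\gamma \in W$ the vector $\gamma v-v$ is a non-negative combination of the six vectors, so $(v,\gamma v) \geq 1$. Hence $W\cdot v$ accumulates on an invariant achronal set. The boundary of the future of this set is an invariant achronal sphere, and it spans $V$ by irreducibility. By \cite{SST,BK} and the value of the cohomological dimension, $W$ is spacelike cocompact.

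By Caprace's criterion \cite{Cap}, $W$ is hyperbolic relative to the virtually $\Zb^2$ subgroup generated by the reflections in $n_1,\dots,n_4$. So the photon segments of its limit sphere form a single orbit of disjoint quadrilaterals, and collapsing these gives the Bowditch boundary of $W$.

\end{document}
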